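\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Schneider's splitting conjecture in large weight\\ and a B\'ezout theorem for $p$-adic Hodge filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\Zp}{{\mathbb Z}_p}
\newcommand{\Cp}{{\mathbb C}_p}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\df}{{\rm def}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\At}{\widetilde{\mathbf A}}
\newcommand{\Bt}{\widetilde{\mathbf B}}

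\begin{document}
\maketitle

\begin{abstract}
Schneider conjectured that the Hodge filtration and the covering filtration on the de Rham cohomology of a compact quotient of Drinfel'd's symmetric space are opposite. In dimension $d\ge2$ this is known only for a few rational representations $M$ of $\GL_{d+1}$. We consider quotients coming from definite unitary groups, under the usual Taylor--Wiles hypotheses. For every $d$ and $M$ we prove the conjecture on all but a fraction $O(1/g)$ of the cohomology, where $g$ measures the distance of the highest weight of $M$ from the walls. This is deduced from a B\'ezout theorem: the number of Steinberg eigenforms whose $p$-adic Hodge filtration lies on a subvariety of the flag variety is at most a constant times the degree of that subvariety. The main local result is a quantitative form of weak admissibility.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

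Let $K/\Qp$ be finite, let $X$ be Drinfel'd's symmetric space of dimension $d$ over $K$, and let $\Gamma\subset{\rm SL}_{d+1}(K)$ be a torsionfree cocompact lattice. A finite dimensional representation $M$ of $\Gamma$ defines a local system on the projective variety $X_\Gamma=\Gamma\backslash X$. Its de Rham cohomology $H^d$ in the middle degree carries the Hodge filtration $F_H^\bullet$ and the filtration $F_\Gamma^\bullet$ defined by the covering $X\to X_\Gamma$. Schneider \cite{schn} conjectured that
\begin{gather}H^d=F_H^{i+1}\oplus F_\Gamma^{d-i}\qquad(0\le i\le d-1).\label{split}\end{gather}
The case of arithmetic interest is that of a rational representation $M$ of $\GL_{d+1}$. There (\ref{split}) would be a $p$-adic Eichler--Shimura isomorphism, which for $d=1$ is due to de Shalit \cite{ds}. For $d\ge2$ the conjecture was proved for trivial $M$ by Iovita and Spiess \cite{is} (see also \cite{ads}, \cite{gk1}). Grosse-Kl\"onne \cite{gk2}, whose paper is our starting point, proved it for the standard representation and its dual. Kohlhaase and Schraen \cite{ks} settled a further case, and showed that $F_H^\bullet$ agrees with Schneider's reduced Hodge filtration.

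These proofs depend on integral structures and need the weights of $M$ to be small. The Galois side shows why. A Hecke eigensystem $\pi$ in $H^d$ has a filtered $(\varphi,N)$-module with $N^d\ne0$, and (\ref{split}) holds on the $\pi$-part if $\pi$ is \emph{non-critical}, that is, if the Hodge flag is opposite to the flag $(\ker N^i)_i$. In large weight there are critical modules which are weakly admissible, so no local argument about a single $\pi$ can exclude them. Our aim is to show that they are rare among automorphic forms.

We now describe the method. In section \ref{sec1} we consider a sub-$(\varphi,N)$-module $D'$ of the module of a semistable representation. If $t_N(D')=t_H(D')$ then $D'$ comes from a subrepresentation. We show that in general it does so modulo $p^m$, up to an error bounded by a multiple of $t_N(D')-t_H(D')$. The constant depends neither on the dimension nor on the Hodge--Tate weights. Section \ref{sec2} bounds the degree of a finite cover of a polydisc which carries almost invariant spaces of functions. In section \ref{sec3} we combine the two results: spaces of algebraic functions of the Hodge flag give submodules with small $t_N-t_H$, hence are almost invariant under the Galois action, and this bounds analytic degrees in deformation spaces by algebraic degrees in the flag variety.

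The second part (sections \ref{sec4} and \ref{sec5}) applies this to the patched modules of \cite{ceg}, \cite{bhs}. Fix a definite unitary group and a level as in section \ref{sec4}. They define finitely many lattices $\Gamma$, and a Hecke algebra acts on the sum $H_M$ of the corresponding groups $H^d$. Let $\mm$ be a maximal ideal whose Galois representation satisfies the Taylor--Wiles condition of adequacy. The Hodge filtration of an eigensystem of weight $\lambda$ which is Steinberg at the given $p$-adic place is a point of a flag variety $\Fl$, and $\lambda$ determines a polarization of $\Fl$. For $M$ irreducible of highest weight $(\lambda_0\ge\ldots\ge\lambda_d)$ put
$$g(M)=\min_i(\lambda_{i-1}-\lambda_i+1).$$

{\bf Theorem:} (see Theorems \ref{bezout} and \ref{main} and Corollary \ref{whole}) {\it There is a constant $c$, independent of the weight, with the following properties.\\
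(a) For every irreducible rational representation $M$ there is a decomposition $H_{M,\mm}=H'\oplus H''$, compatible with both filtrations, such that (\ref{split}) holds on $H'$ and
$$\dim H''\le\frac{c}{g(M)}\dim H_{M,\mm}.$$
(b) For every weight $\lambda$ and every irreducible subvariety $Z\subset\Fl$, at most $c\deg Z$ Steinberg eigensystems of weight $\lambda$ belonging to $\mm$ have their Hodge filtration on $Z$.\\
(c) If $p\ge2d+4$ there is a non-zero representation $I$ of $\Gamma$ with finite image such that (a) holds, without any localization, for the whole cohomology of $X_\Gamma$ with coefficients in $I\otimes M$.}\\

The total number of eigensystems in (b) has the order of magnitude $\deg\Fl$. Thus (b) says that Hodge filtrations are equidistributed for the Zariski topology, with a power saving. For example, any fixed algebraic relation among the Fontaine--Mazur ${\mathcal L}$-invariants fails for almost all eigenforms of large regular weight. We do not prove that $H''=0$, so the exact form of (\ref{split}) remains open for rational $M$. Residually reducible $\mm$ are not covered either.

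The closest earlier results on such genericity questions seem to be the Zariski density theorems for non-critical points \cite{che}, which allow the weight to be chosen and give no proportion. That the finiteness of global over local deformation rings can be used to count forms uniformly in the weight is an idea which I learned from \cite{cs}, where it is applied to the condition $a_p=0$ for $\GL_2/{\mathbb Q}$. The reduction of (\ref{split}) to the cohomology of principal series follows \cite{ks}, and it uses the description of the de Rham complex of $X$ in \cite{or}, \cite{bq}.\\

{\it Notations:} We put $n=d+1\ge2$ and $G=\GL_n(K)$. Finite extensions of $\Qp$ are taken inside $\Cp$, and $v(p)=1$. We write $\GG_K$ for the absolute Galois group, $K_0$ for the maximal unramified subfield and $q$ for the order of the residue field of $K$. The coefficient field $E$ is finite over $\Qp$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field ${\mathbb F}$. From section \ref{sec3} on it contains the conjugates of $K$, and we enlarge it freely. The letter $c$ denotes a positive constant which may change from line to line. It never depends on $E$ or on the weight.

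\section{Almost admissible submodules}\label{sec1}

We first fix a way to evaluate periods. Let $\varepsilon\in\Cp^\flat$ be a generator of $\Zp(1)$ and $t=\log[\varepsilon]$. The field $\Cp^\flat$ is the completed algebraic closure of $\overline{\mathbb F}_p((\varepsilon-1))$. Hence for $\zeta\in\overline{\mathbb F}_p-{\mathbb F}_p$ it has an isometric $\overline{\mathbb F}_p$-automorphism $\alpha$ with $\alpha(\varepsilon-1)=\zeta(\varepsilon-1)$. Let $\eta:A_{\rm inf}\to\OO_{\Cp}$ be the automorphism induced by $\alpha$ followed by Fontaine's map $\theta$. It sends $\ker\theta$ into $p\OO_{\Cp}$, so it extends to $A_{\rm cris}$. We have $\eta(t)\ne0$ because $\alpha(\varepsilon)\notin\varepsilon^{\Qp}$. We may therefore extend $\eta$ to a $K_0$-algebra homomorphism
$$\eta:B_{\rm st}\longrightarrow\Cp.$$

Let $V$ be an $E$-linear semistable representation of $\GG_K$. By a \emph{submodule} of $D_{\rm st}(V)$ we mean a $K_0\otimes E$-submodule $D'$ stable under $\varphi$ and $N$, with the induced filtration. It is free, say of rank $w$. Its image under $\eta$ spans a subspace $W(D')\subset V\otimes_E\Cp$ of dimension $w$. We put
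$$\delta(D')=\frac{t_N(D')-t_H(D')}{[E:\Qp]}\ \ge\ 0,$$
where $t_N$ and $t_H$ are computed after forgetting the action of $E$.

\begin{satz}\label{stable} Let $L/K$ be a finite Galois extension and $m\ge1$. There is a constant $c=c(L,m)$ with the following property. Let $V$ be semistable, and let $T\subset V$ be a $\GG_K$-stable lattice such that $\GG_L$ acts trivially on $T/p^{m+3}T$. Then for each submodule $D'\subset D_{\rm st}(V)$ of rank $w$ there is a $\GG_K$-stable $\OO$-module $p^mT\subset T_0\subset T$ with
$$T_0\subset W(D')+p^mT\otimes_\OO\OO_{\Cp},\qquad\frac{{\rm length}_{\Zp}(T_0/p^mT)}{[E:\Qp]}\ge mw-c\,\delta(D').$$
\end{satz}

{\sc Proof:} We assume $E=\Qp$ until the last step. Identify $T=\Zp^k$ and put $\delta=\delta(D')$.

(i) We recall the period rings; see \cite{be1} and \cite{co}, sections 5--7. The ring ${\mathbf A}_L$ of cyclotomic $(\varphi,\Gamma)$-module theory is the $p$-adic completion of $\OO_{L'}((\xi))$, with $L'/\Qp$ unramified and $\xi$ overconvergent. Normalize the valuation $v^\flat$ of $\Cp^\flat$ by $v^\flat(\xi\bmod p)=1$. For $s>0$ and a Witt vector $x=\sum p^i[x_i]$ over $\Cp^\flat$ put $v_s(x)=\inf_i(i+sv^\flat(x_i))$, so that $v_s(\varphi x)=v_{ps}(x)$. Let $\At^s$ be the ring of those $x$ for which the numbers $i+sv^\flat(x_i)$ are non-negative and tend to infinity. It increases as $s$ decreases. Let $\Bt_{[s,s']}$ be the usual completed ring for $\min(v_s,v_{s'})$. There is an $s_0>0$, depending only on $L$, such that the following holds for $s\le s_0$.
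\begin{itemize}
\item The elements of ${\mathbf A}_L\cap\At^s$ converge for $0<v(\xi)\le s$. On Laurent series, $v_s$ is the Gauss valuation of the circle $v(\xi)=s$.
\item We have $v_s(\varphi(\xi)/\xi^p-1)\ge1/2$. If $f$ lies in the Robba ring and $\varphi(f)$ converges for $0<v(\xi)\le s/p$, then $f$ converges for $0<v(\xi)\le s$.
\item For every $T$ such that $\GG_L$ acts trivially on $T/12pT$, the \'etale $(\varphi,\Gamma)$-module of $T|_{\GG_L}$ has a basis whose matrix $U$ with respect to a basis of $T$ lies in $\GL_k(\At^{s})$.
\end{itemize}
The last fact is the uniform overconvergence theorem of Berger and Colmez (\cite{bc}, Propositions 3.3.1 and 4.2.8). It is essential that $s_0$ does not depend on $T$ or $k$.

(ii) We make $U$ congruent to $1$. The entries of $U$ are congruent modulo $p^{m+3}$ to elements of ${\mathbf A}_L$, because $T/p^{m+3}T$ is trivial over $L$. Let $x$ be an entry, lift $x\bmod p$ to $x_0\in\OO_{L'}[[\xi]]$, and fix an integer $b_0\ge1/s_0$. Then $\xi^{b_0}(x-x_0)/p$ lies in $\At^{s_0}$, and it lies in ${\mathbf A}_L$ modulo $p^{m+2}$. Repeating this we obtain
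$$U=U_0+(p/\xi^{b_0})^{m+1}U_1,$$
where $U_0$ has entries in $\OO_{L'}[[\xi]][p/\xi^{b_0}]$ and $U_1$ has entries in $\At^{s_0}$. Put $s_1=1/((m+1)b_0)$. Then $U_0$ is invertible over ${\mathbf A}_L\cap\At^{s_1}$. Replacing $U$ by $UU_0^{-1}$ we achieve $v_s(U-1)\ge m$ for $s\le s_1$. The Frobenius matrix $\Phi=U^{-1}\varphi(U)$ then satisfies $v_s(\Phi-1)\ge m$ for $s\le s_1/p$.

Choose a basis $d_1,\ldots,d_w$ of $D'$ and put $\omega=t^{-t_H(D')}d_1\wedge\ldots\wedge d_w$. This vector lies in $\bigwedge^wV\otimes\Bt^+_{\rm rig}$. By \cite{be1}, \cite{be2} it generates the determinant of the saturated $(\varphi,\Gamma)$-submodule of $D^\dagger_{\rm rig}(V)$ attached to $D'$. The group $\GG_K$ acts on $\omega$ by a character, and $\varphi(\omega)=\beta\omega$ with $\beta\in K_0$ and $v(\beta)=\delta$. In particular
\begin{gather}v_{ps}(\omega)=v_s(\omega)+\delta.\label{growth}\end{gather}
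Let $\omega_I$ be the Pl\"ucker coordinates of $\omega$ in the basis $U$. They lie in the Robba ring. The equation $\varphi(\omega)=\beta\omega$ and the second fact in (i) show that they converge for $0<v(\xi)\le s_1$.

(iii) Fix an integer $b\ge p/s_1$ and put $s_*=1/(p^2b)$. Consider the annuli
$$A:\ s_*/p\le v(\xi)\le p^2s_*,\qquad\qquad A':\ s_*\le v(\xi)\le ps_*.$$
Choose $I$ with $v_{s_*}(\omega_I)=v_{s_*}(\omega)$. The function $s\mapsto v_s(\omega_I)$ is concave. By (\ref{growth}) its values at $s_*/p^2$ and at $p^3s_*$ are at least $v_{s_*}(\omega_I)-2\delta$. Hence its slopes on a fixed neighbourhood of $[s_*/p,p^2s_*]$ have absolute value at most $c\delta$. It follows that $\omega_I$ has at most $c\delta$ zeros on $A$, and that $v_s(\omega_I)-v_s(\omega)\le c\delta$ at both ends of $A$.

Let $R$ be the ring of power bounded functions on $A$. The function $z=\xi^{p^3b}/p+p/\xi^b$ is a finite map from $A$ to the unit disc, so $R$ is finite over the regular two-dimensional ring $R_0=\OO_{L'}\langle z\rangle$. Put
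$${\mathcal W}=\{x\in R^k\ |\ x\wedge\omega=0\},$$
the coordinates referring to $U$. Let $\pr:{\mathcal W}\to R^w$ be the projection to the coordinates in $I$. It is an injection between reflexive, hence locally free, $R_0$-modules of the same rank. Let $Q$ be its cokernel. The two bounds just obtained give $\dim_{L'}Q[1/p]\le c\delta$ and ${\rm length}\,Q_{(p)}\le c\delta$. By Weierstrass preparation, the determinant of $\pr$ over $R_0$ therefore vanishes to order at most $c\delta$ at the maximal ideal $(p,z)$. Thus $Q$ is generated at this ideal by at most $c\delta$ elements, and $Q/(p^m,z^{2m})Q$ has length at most $c\delta$. Consequently
$$T'=\Zp^w\cap\big(\pr({\mathcal W})+(p^m,z^{2m})R^w\big)$$
has colength at most $c\delta$ in $\Zp^w$.

(iv) Let $u\in T'$. Since $v(z)\ge1/2$ on $A'$, there is an $x\in{\mathcal W}$ with $\pr(x)\equiv u$ modulo $p^m$ on $A'$. On the circle $v(\xi)=s_*$ the vector $x'=\Phi\varphi(x)-x$ satisfies $x'\wedge\omega=0$ and $v_{s_*}(\pr(x'))\ge m$. By Cramer's rule and the choice of $I$ we get $v_{s_*}(x')\ge m$. Hence $v_{s_*}(\varphi(x)-x)\ge m$.

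We claim that $x$ is congruent on $A'$, modulo $p^m$, to an element of $\Zp^k$. Write a coordinate of $x$ as $a_0+f$ with $f=\sum_{l\ne0}a_l\xi^l$, and put $\varphi_0(f)=\sum\varphi(a_l)\xi^{pl}$. Treating positive and negative exponents separately gives
$$v_{s_*}(\varphi_0(f)-f)=\min(v_{s_*}(f),v_{ps_*}(f)).$$
On the other hand $v_{s_*}(\varphi(f)-\varphi_0(f))\ge v_{ps_*}(f)+1/2$. So $v_{s_*}(f)$, $v_{ps_*}(f)$ and $v(\varphi(a_0)-a_0)$ are all at least $m$, which proves the claim.

(v) Let $T_0$ be the set of $u\in T$ which are congruent modulo $p^m$, for both $v_{s_*}$ and $v_{ps_*}$, to some $x\in T\otimes\Bt_{[s_*,ps_*]}$ with $x\wedge\omega=0$. This is a $\GG_K$-stable module containing $p^mT$. By (ii) and (iv) the image of $\pr:T_0\to({\mathbb Z}/p^m)^w$ contains the image of $T'$. This gives the bound on the length. For a suitable integer $j$ the homomorphism $\eta\circ\varphi^{-j}$ extends to $\Bt_{[s_*,ps_*]}$ without increasing norms. It takes $\omega$ to a generator of $\bigwedge^wW(D')$, and the asserted inclusion follows.

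For general $E$, apply this construction to the underlying $\Qp$-linear objects. The group $E^\times$ acts on $\omega$ by scalars, so $T_0$ is an $\OO$-module. It remains to project $V\otimes_{\Qp}\Cp$ to $V\otimes_E\Cp$.\hfill$\Box$

\section{Almost invariant subspaces}\label{sec2}

Let $H$ be an ultrametric normed space over $E$ or $\Cp$, let $W\subset H$ be a finite dimensional subspace, and let $f$ be an endomorphism of $H$ of norm at most $1$.\\

{\bf Definition:} The \emph{defect} $\df_m(f,W)$ is the least codimension of a subspace of $W$ on which the map $W\to H/W$ induced by $f$ has norm at most $|p^m|$.\\

Over $E$ this is the number of singular values of $W\to H/W$ exceeding $|p^m|$, so it is unchanged by extension of scalars to $\Cp$. It depends only on $f$ modulo $p^m$. It is also unchanged if $W$ is moved by an automorphism congruent to $1$ modulo $p^m$.

\begin{lem}\label{calc} Suppose that the ground field is $E$.\\
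(a) Both $\df_m(f+f',W)$ and $\df_m(ff',W)$ are at most $\df_m(f,W)+\df_m(f',W)$.\\
(b) If $W\subset W'$ then $|\df_m(f,W)-\df_m(f,W')|\le\dim W'/W$.
\end{lem}

{\sc Proof:} Let $W_f$, $W_{f'}$ and $W'_f$ be subspaces realizing the defects. Let $\pr$ and $\pr'$ be projections of norm at most $1$ from $H$ onto $W$ and $W'$. For (a) use $W_f\cap W_{f'}$ and $W_{f'}\cap(\pr\circ f')^{-1}(W_f)$. For (b) use $W_f$ and $W\cap W'_f\cap(\pr'\circ f)^{-1}(W)$.\hfill$\Box$

\begin{kor}\label{defect} Let $V$ be semistable and normed by a stable lattice $T$, and suppose that $\GG_L$ acts trivially on $T/p^{m+4}T$. Then for all submodules $D'$ and all $\gamma\in\GG_K$ we have
$$\df_m(\gamma,W(D'))\le c(L,m+1)\,\delta(D'),$$
where $\gamma$ acts $\Cp$-linearly on $V\otimes_E\Cp$.
\end{kor}

{\sc Proof:} Apply Theorem \ref{stable} with $m+1$. Choose a basis $t_i$ of $T$ with $T_0=\bigoplus\OO a_it_i$ and $v(a_1)\le v(a_2)\le\ldots\le m+1$. If $v(a_i)<m+1$ then $t_i$ has distance less than $1$ from $W(D')$. This can happen for at most $w$ indices. Hence $\sum_{i\le w}v(a_i)\le c\delta(D')$, and $v(a_i)\le1$ for at least $w-c\delta(D')$ indices. For these, both $t_i$ and $\gamma t_i$ have distance at most $|p^m|$ from $W(D')$. Vectors of $W(D')$ approximating these $t_i$ are orthonormal and span the required subspace.\hfill$\Box$\\

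Now let ${\mathcal K}$ be the completion of $E(u_1,\ldots,u_e)$ for the Gauss norm, with valuation ring ${\mathcal K}^\circ$. Let ${\mathcal H}$ be a product of finite extensions of ${\mathcal K}$, of total degree $\mu$. Suppose that ${\mathcal H}$ is generated over ${\mathcal K}$ by power bounded elements $f_1,\ldots,f_l$ whose $\OO$-span contains the $u_i$. Then ${\mathcal A}={\mathcal K}^\circ[f_1,\ldots,f_l]$ is an order in ${\mathcal H}$. For an ${\mathcal A}$-stable ${\mathcal K}^\circ$-lattice $\Lambda\subset{\mathcal H}$ and a finite dimensional $E$-subspace $W\subset{\mathcal H}$, let $\overline W$ be the image of $W\cap\Lambda$ in $\Lambda/\varpi\Lambda$. It is an ${\mathbb F}$-space of dimension $\dim W$.

\begin{pro}\label{degree} Let $\alpha,\Delta>0$. Suppose that for all large $j$ there is an $E$-subspace $W_j\ne0$ of ${\mathcal H}$ such that\\
(i) $W_j$ injects into every factor of ${\mathcal H}$,\\
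(ii) $\dim W_j\le\Delta j^e$,\\
(iii) $\dim(\overline W_j+\sum_if_i\overline W_j)\le(1+\alpha/j)\dim W_j$ for every ${\mathcal A}$-stable lattice $\Lambda$.\\
Then $\mu\le2\,e!\exp(8\alpha)\Delta$.
\end{pro}

{\sc Proof:} We combine Petridis' proof of Pl\"unnecke's inequality (\cite{pe}; see \cite{le} for linear versions) with elementary modifications in the manner of Langton \cite{lan}. Fix a large $j\ge\mu$, and put $W=W_j$ and $\kappa=1+4\alpha/j$. Given $\Lambda$, let $B$ be the ${\mathbb F}$-span of the operators $1,f_1,\ldots,f_l$ on $\Lambda/\varpi\Lambda$. Choose a subspace $C\subset\overline W$ for which $\kappa\dim C-\dim BC$ is maximal. Comparison with $\overline W$ gives
$$\frac{4\alpha}{j}\dim C\ \ge\ \kappa\dim C-\dim BC\ \ge\ \frac{3\alpha}{j}\dim W,$$
so $\dim C\ge\frac34\dim W$. Comparison with $C'\subset C$ gives $\dim BC/BC'\le\kappa\dim C/C'$.

Let $b_1,b_2,\ldots$ span $B^k$, and let $C_i$ be the space of $x\in C$ with $b_ix\in\sum_{i'<i}b_{i'}C$. Adding $b_iC$ to $\sum_{i'<i}b_{i'}C$ raises the dimension by $\dim C/C_i$. Adding $b_iBC$ to $\sum_{i'<i}b_{i'}BC$ raises it by at most $\dim BC/BC_i$. Summing over $i$ we find $\dim B^{k+1}C\le\kappa\dim B^kC$. Therefore
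$$\dim B^{2j}C\le\exp(8\alpha)\Delta j^e.$$
Let $Q\subset\Lambda/\varpi\Lambda$ be the ${\mathcal A}$-module generated by $C$, and let $\mu'$ be its dimension over ${\mathbb F}(u_1,\ldots,u_e)$. As $j\ge\mu$, the space $B^jC$ contains a basis of $Q$. Multiplying this basis by the monomials in the $u_i$ of degree at most $j$ shows $\dim B^{2j}C\ge\mu'j^e/e!$. Hence $\mu'\le e!\exp(8\alpha)\Delta$.

Suppose that the proposition is false. Then $\mu'\le\mu/2$ for every $\Lambda$. The preimage $\Lambda'$ of $Q$ is an ${\mathcal A}$-stable lattice of colength at least $\mu/2$ in $\Lambda$, whereas $W\cap\Lambda'$ has colength at most $\frac14\dim W$ in $W\cap\Lambda$. Starting from the maximal order $\Lambda_0={\mathcal H}^\circ$ we obtain lattices $\Lambda_k$ with
$${\rm length}\,\Lambda_0/\Lambda_k\ge\frac{k\mu}2,\qquad{\rm length}\,\frac{W\cap\Lambda_0}{W\cap\Lambda_k}\le\frac k4\dim W.$$
Choose $k_0$ with $\varpi^{k_0}{\mathcal H}^\circ\subset{\mathcal A}$. The ideal ${\mathcal H}^\circ\Lambda_k$ has colength at least $(k/2-k_0)\mu$. So in some factor of ${\mathcal H}$ all elements of $\Lambda_k$ have absolute value at most $|\varpi|^{k/2-k_0}$. By (i) the second length is then at least $(k/2-k_1)\dim W$, with $k_1$ independent of $k$. For large $k$ this is a contradiction.\hfill$\Box$

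\section{Families of Steinberg type}\label{sec3}

For $a\in E^\times$ let $D_a$ be the $(\varphi,N)$-module with basis $e_0,\ldots,e_d$ over $K_0\otimes E=\prod E$ and
$$Ne_0=0,\qquad Ne_i=e_{i-1},\qquad\varphi(e_i)=p^i(a,1,\ldots,1)e_i.$$
Every $(\varphi,N)$-module of rank $n$ with $N^d\ne0$ is isomorphic to a unique $D_a$, by an isomorphism which is unique up to $E^\times$. The same holds locally on the base for a family on which $N^d$ vanishes nowhere. Indeed, the $\ker N^i$ are then direct summands, and the linearized Frobenius splits this flag, since it acts on the graded pieces by $a,qa,\ldots,q^da$.

Let $\Fl$ be the product, over the embeddings $\sigma:K\to E$, of the variety of complete flags in $E^n$. Let ${\mathcal S}_{\sigma,i}$ be the tautological subbundle of rank $i$ on the factor $\sigma$. A \emph{Hodge type} is a collection $h$ of integers $h_{\sigma,0}>\ldots>h_{\sigma,d}$, the jumps of the Hodge filtration. Put
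$$g_{\sigma,i}=h_{\sigma,i-1}-h_{\sigma,i},\qquad{\mathcal L}_h=\bigotimes_\sigma\bigotimes_{i=1}^d(\det{\mathcal S}_{\sigma,i}^\vee)^{g_{\sigma,i}}.$$
The line bundle ${\mathcal L}_h$ is very ample, and we write $\deg_h$ for degrees with respect to it. A semistable representation $r$ of type $h$ with $D_{\rm st}(r)\cong D_a$ defines a point $\Fil(r)\in\Fl$.

For the rest of this section we fix the following data.
\begin{itemize}
\item An affinoid ${\mathcal U}$ and a representation $r:\GG_K\to\GL_n(\OO({\mathcal U})^\circ)$, pulled back from the framed deformation ring $R^\square$ of a residual representation.
\item A finitely generated $E$-algebra ${\mathcal B}\subset\OO({\mathcal U})$ of Krull dimension at most $b$, which together with the matrix entries of $r$ generates a dense subalgebra.
\item A morphism $y$ from ${\mathcal U}$ to the closed unit polydisc of dimension $\ell=n^2+\dim\Fl+b$.
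\end{itemize}

\begin{satz}\label{local} There is a constant $c$, depending only on these data, with the following property. Let $h$ be a Hodge type. Let ${\mathcal X}\subset{\mathcal U}$ be a reduced closed subspace of pure dimension $\ell$ on which $y$ is finite and $r$ is semistable of type $h$. Let $a\in\Qb^\times$, and let $Z\subset\Fl_{\Qb}$ be closed and irreducible. Then at most $c\deg_hZ$ points $x\in{\mathcal X}(\Qb)$ satisfy
$$y(x)=0,\qquad D_{\rm st}(r_x)\cong D_a,\qquad\Fil(r_x)\in Z.$$
\end{satz}

{\sc Proof:} (i) We begin with choices which are independent of $h$, ${\mathcal X}$, $a$ and $Z$. Let $x_1,\ldots,x_s$ be power bounded generators of ${\mathcal B}$. Choose affinoid generators $f_1,\ldots,f_l$ of $\OO({\mathcal U})$ which include the $x_i$ and the coordinates of $y$. Let $\OO_0$ be the open subring $\OO\langle f_1,\ldots,f_l\rangle$. As $\GG_K$ is compact, we may assume that $r$ takes values in $\GL_n(\OO_0)$. By density there is an $m\ge1$ such that each $p^{m-1}f_i$ is congruent modulo $p^m\OO_0$ to a polynomial, with coefficients in $\OO$, in the $x_i$ and finitely many entries of matrices $r(\gamma)$. Fix these polynomials. Choose $L$ such that $r(\GG_L)\equiv1$ modulo $p^{m+4}\OO_0$.

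(ii) By \cite{ki}, sections 2.5--2.7, there is a family of filtered $(\varphi,N)$-modules on ${\mathcal X}$ with a comparison isomorphism to $r$, and both specialize to the usual ones at every point. On the open subset where $N^d\ne0$ we get a morphism to $\Fl\times{\mathbb G}_m$. The target is smooth, so every irreducible component of the preimage of $Z\times\{a\}$ has dimension at least
\begin{gather}\ell-(\dim\Fl-\dim Z)-1=\dim Z+b+n^2-1.\label{lower}\end{gather}
The flag and the $x_i$ map each component to $Z\times{\rm Spec}\,{\mathcal B}\subset\Fl\times{\mathbb P}^s$. We enlarge $E$ so that all components in question are geometrically irreducible.

Put ${\mathcal N}={\mathcal L}_h\boxtimes\OO(1)$. Let $Y\subset\Fl\times{\mathbb P}^s$ be closed and integral, put $e_0=\dim Y+n^2-1$, and let $e\ge e_0$. Let ${\mathcal Z}$ be the reduced closure in ${\mathcal X}$ of the union of those components which have dimension $e$ and dominate $Y$. We shall prove:

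\emph{Claim. The space ${\mathcal Z}$ is empty if $e>e_0$. If $e=e_0$, then $y$ has at most $c\deg_{\mathcal N}Y$ zeros on ${\mathcal Z}$.}

By (\ref{lower}) every component satisfies $e\ge e_0$ for the closure $Y$ of its image. The claim then forces $Y=Z\times Y'$, where $Y'$ is the closure of a $b$-dimensional component of ${\rm Spec}\,{\mathcal B}$. The sum of the degrees of these varieties is at most $c\deg_hZ$. So the claim implies the theorem.

(iii) Assume ${\mathcal Z}\ne\emptyset$. By Noether normalization we find, after enlarging $E$, linear forms $u_1,\ldots,u_e$ in the coordinates of $y$, with coefficients in $\OO$, such that $S=\OO({\mathcal Z})$ is finite and torsion free over $E\langle u\rangle$. Let $\mu$ be its rank. As $E\langle u\rangle$ is normal, there are at most $\mu$ points over $u=0$. The algebra ${\mathcal H}=S\otimes_{E\langle u\rangle}{\mathcal K}$ is generated by the $f_i$, because $E\langle u\rangle[f_1,\ldots,f_l]$ is closed and dense in $S$. Thus we are in the situation of Proposition \ref{degree}, and ${\mathcal A}$ contains the image of $\OO_0$.

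For $\psi\in\OO[u]$ with non-zero reduction put $R_\psi=E\langle u,\psi^{-1}\rangle$ and $S_\psi=S\otimes R_\psi$. The union of the $R_\psi$ is a dense subfield of ${\mathcal K}$. The union ${\mathcal H}_0$ of the $S_\psi$ is therefore a product of fields, dense in ${\mathcal H}$. Each factor contains the function field $E(Y)$ and has infinite transcendence degree over it. Over a suitable $S_\psi$ we identify the family of $(\varphi,N)$-modules with $D_a\otimes S_\psi$. Applying $\eta$ to the comparison isomorphism gives a period matrix
$$P\in\GL_n(S_\psi\widehat\otimes_E\Cp).$$
Since ${\mathcal A}$ is open and $\Qb$ is dense in $\Cp$, there is, after enlarging $E$, a matrix $P'\in\GL_n({\mathcal H}_0)$ with
\begin{gather}PP'^{-1}\equiv1\quad\mbox{modulo}\quad p^m{\mathcal A}\widehat\otimes\OO_{\Cp}.\label{approx}\end{gather}
This is an open condition on $P'$. We may therefore assume that $P'_{00}$ is a unit, and that the other $n^2-1$ ratios $P'_{ik}/P'_{00}$ are algebraically independent over $E(Y)$ in each factor. Rescaling the identification with $D_a$, and $P'$ with it, we get $P'_{00}=1$.

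Choose a non-zero section of ${\mathcal L}_h$ on $Y$. Its product with the equation of the hyperplane at infinity embeds the spaces $H^0(Y,{\mathcal N}^j)$ into $E(Y)$. Let ${\rm Pol}_j$ be the space of polynomials of degree at most $j$ in the entries of $P'$, and put
$$W_j=H^0(Y,{\mathcal N}^j)\otimes_E{\rm Pol}_j\ \subset\ {\mathcal H}_0.$$
This space injects into every factor of ${\mathcal H}$. The spaces $W_j$, $x_iW_j$ and $P'_{ik}W_j$ lie in $W_{j+1}$. For large $j$ the function $\dim W_j$ is a polynomial of degree $e_0$, and
\begin{gather}\dim W_j\le2\deg_{\mathcal N}Y\cdot j^{e_0},\qquad\dim W_{j+1}/W_j\le\frac{\ell+1}j\dim W_j.\label{hilb}\end{gather}
Put $k=\dim Y$. If $k>0$ then Riemann--Roch and Serre vanishing give
$$\sum_{\sigma,i}g_{\sigma,i}\big(i\,h^0(Y,{\mathcal N}^j)-h^0(Y,{\mathcal S}_{\sigma,i}\otimes{\mathcal N}^j)\big)=({\mathcal L}_h\cdot{\mathcal N}^{k-1}\cdot Y)\frac{j^{k-1}}{(k-1)!}+O(j^{k-2}).$$
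For $k=0$ the left hand side is zero. As $({\mathcal L}_h\cdot{\mathcal N}^{k-1}\cdot Y)\le\deg_{\mathcal N}Y$, we obtain for large $j$
\begin{gather}\sum_{\sigma,i}g_{\sigma,i}\big(i\,h^0(Y,{\mathcal N}^j)-h^0(Y,{\mathcal S}_{\sigma,i}\otimes{\mathcal N}^j)\big)\le\frac{\ell+1}j\,h^0(Y,{\mathcal N}^j).\label{rr}\end{gather}
How large $j$ has to be depends on $h$ and $Y$, but this will not matter.

(iv) Fix such a $j$ and an ${\mathcal A}$-stable lattice $\Lambda$, which we use to norm ${\mathcal H}$ and ${\mathcal H}^n$. We show that for $\gamma\in\GG_K$
\begin{gather}\df_m(r(\gamma),P'W_j^n)\le\frac cj\dim W_j.\label{key}\end{gather}
Choose a basis of $\Lambda$ in ${\mathcal H}_0$. Take $\psi$ so divisible that this is a basis of $S_\psi$ over $R_\psi$, that $S_\psi$ is \'etale over $R_\psi$, that $W_j\subset S_\psi$, and that $P'\in\GL_n(S_\psi)$. The $R_\psi^\circ$-span $\Lambda_\psi$ of the basis is stable under $\OO_0$. Take finitely many closed points of the reduction of $R_\psi$, lift them to unramified points, and let $R_1$ be the product of the rings of integers of their residue fields. Put
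$$T=(\Lambda_\psi\otimes R_1)^n,\qquad V=T[1/p].$$
If there are enough points, the specialization map $S_\psi^n\to V$ is isometric on the finite dimensional space $W_j^n+P'W_j^n+r(\gamma)P'W_j^n$, since it is injective on its reduction. So the defect in (\ref{key}) may be computed in $V$.

The representation $V$ is a finite sum of fibres of $r$, hence semistable, and $\GG_L$ acts trivially on $T/p^{m+4}T$. Consider the submodule $D'=D_a\otimes_EW_j$ of $D_{\rm st}(V)$. Its component at $\sigma$ satisfies
$$\Fil^{h_{\sigma,i-1}}D'_\sigma\supset H^0(Y,{\mathcal S}_{\sigma,i}\otimes{\mathcal N}^j)\otimes{\rm Pol}_j.$$
Since $D_a$ has a weakly admissible filtration of type $h$, we have
$$[K:\Qp]\,\delta(D')=\sum_{\sigma,i}g_{\sigma,i}\big(i\dim W_j-\dim\Fil^{h_{\sigma,i-1}}D'_\sigma\big).$$
Thus $\delta(D')\le(\ell+1)\dim W_j/j$ by (\ref{rr}). Moreover $W(D')=P(W_j^n\otimes\Cp)$, and by (\ref{approx}) the automorphism $PP'^{-1}$ of $T\otimes\OO_{\Cp}$ is congruent to $1$ modulo $p^m$. Now (\ref{key}) follows from Corollary \ref{defect}.

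(v) Both $P'W_j^n$ and $W_j^n$ lie in $W_{j+1}^n$. By Lemma \ref{calc}(b) and (\ref{hilb}), the bound (\ref{key}) therefore holds for $W_j^n$ as well. Hence every entry of $r(\gamma)$ has defect at most $c\dim W_j/j$ on $W_j$. The same holds for the $x_i$, by (\ref{hilb}). By Lemma \ref{calc}(a) and (i) it holds for the $p^{m-1}f_i$, that is,
$$\df_1(f_i,W_j)\le\frac cj\dim W_j.$$
This gives condition (iii) of Proposition \ref{degree}, with an $\alpha$ depending only on the choices in (i). If $e=e_0$ we take $\Delta=2\deg_{\mathcal N}Y$ and get $\mu\le c\deg_{\mathcal N}Y$. If $e>e_0$ we may take $\Delta$ arbitrarily small, which contradicts $\mu\ge1$. The claim is proved.\hfill$\Box$

\section{Hodge filtrations of automorphic forms}\label{sec4}

Assume $p\nmid2n$. Let $F/F^+$ be a CM extension, unramified at all finite places and split above $p$, with $\zeta_p\notin F$. Let ${\mathbb G}$ be a unitary group in $n$ variables for $F/F^+$, compact at infinity and quasi-split at all finite places. Let $\pp|p$ be a place with $F^+_\pp=K$, and identify ${\mathbb G}(F^+_\pp)=G$. Such data exist for every $K$ and $n$, see \cite{ceg}, section 2. Let $U^\pp=\prod_{v\ne\pp}U_v$ be a compact open subgroup which is hyperspecial at the non-split places and at the other places above $p$, and which is neat at some place prime to $p$. Fix a finite set $\Sigma$ of split places containing those above $p$ and those where $U_v$ is not hyperspecial. Let ${\mathbb T}$ be the $\OO$-algebra of spherical Hecke operators at the split places outside $\Sigma$.

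With $G^0=\{g\in G\,|\,\det g\in\OO_K^\times\}$ we have a finite decomposition
$${\mathbb G}(F^+)\backslash{\mathbb G}({\mathbb A}_f)/U^\pp=\coprod_k\Gamma_k\backslash G^0.$$
The $\Gamma_k$ are torsionfree cocompact lattices. They lie in ${\rm SL}_n(K)$, because their determinants are roots of unity and the level is neat. For a module $A$ over a compact open subgroup $J\subset G$, let $S(J,A)$ be the space of $J$-equivariant maps from this double quotient to $A$. If $A$ is a $G$-module, then
$$H^*(A)=\bigoplus_kH^*(\Gamma_k,A)$$
is computed by a complex with terms $S(J_\tau,A)$ in degrees $\dim\tau$. Here $\tau$ runs through the faces of a chamber of the building, and $J_\tau$ is the stabilizer of $\tau$ in $G^0$. In particular ${\mathbb T}$ acts on $H^*(A)$.

We fix a maximal ideal $\mm\subset{\mathbb T}$ which is \emph{adequate}. By this we mean that it is automorphic, and that the image of $\GG_{F(\zeta_p)}$ under the associated residual representation $\overline\rho$ is adequate in the sense of \cite{th}. For $p\ge2n+2$ it suffices that this image is absolutely irreducible (\cite{th}, Appendix). From now on constants may depend on ${\mathbb G}$, $U^\pp$, $\Sigma$ and $\mm$.

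Let $\lambda=(\lambda_\sigma)$ be a dominant weight of ${\rm Res}_{K/\Qp}\GL_n$, with irreducible representation $V_\lambda$. Fix $\Qb\cong{\mathbb C}$. An automorphic representation has \emph{weight} $\lambda$ if it contributes to $S(J,V_\lambda)$ for some $J$. Let ${\mathcal P}_\lambda$ be the set of those of weight $\lambda$ which belong to $\mm$ and are an unramified twist of the Steinberg representation at $\pp$. As $\overline\rho$ is irreducible, the representations belonging to $\mm$ have cuspidal base change. They occur with multiplicity one and are determined by their ${\mathbb T}$-eigenvalues (\cite{lab}, section 5).

For $\pi\in{\mathcal P}_\lambda$ the restriction $r_\pi$ of its Galois representation to $\GG_K$ is semistable with $N^d\ne0$, by \cite{car}. Its Hodge type $h$ depends only on $\lambda$, and the $g_{\sigma,i}$ are, up to order, the numbers $\lambda_{\sigma,i-1}-\lambda_{\sigma,i}+1$. Weyl's dimension formula gives
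\begin{gather}\deg_h\Fl=(\dim\Fl)!\,\dim V_\lambda.\label{weyl}\end{gather}

\begin{lem}\label{count} (a) Let $\Theta$ be an irreducible subquotient of the smooth representation ${\rm Ind}_B^G1$, with linear dual $\Theta'$. Only eigensystems from ${\mathcal P}_\lambda$ occur in $H^*(V_\lambda\otimes\Theta')_\mm$, each with multiplicity at most $c$. For $\Theta=1$ all of them occur, and only in degree $d$.\\
(b) Suppose that $\min_ig_{\sigma,i}\ge c$ for some $\sigma$. Then ${\mathcal P}_\lambda$ is empty or has at least $c^{-1}\dim V_\lambda$ elements.
\end{lem}

{\sc Proof:} (a) By Shapiro's lemma, as in \cite{ss}, section 5, we have over $\Qb$
\begin{gather}H^*(V_\lambda\otimes\Theta')=\bigoplus_\pi{\rm Ext}^*_{G^0}(\Theta,\pi_\pp)\otimes(\pi_f^\pp)^{U^\pp},\label{spec}\end{gather}
where $\pi$ runs, with multiplicities, through the automorphic representations of weight $\lambda$. If a summand is non-zero, then $\pi_\pp$ is an unramified twist of a subquotient of ${\rm Ind}_B^G1$. If $\pi$ belongs to $\mm$ then $\pi_\pp$ is also generic, hence a twist of the Steinberg representation. The Ext groups are then finite dimensional and independent of $\pi$. For $\Theta=1$ they are non-zero exactly in degree $d$. The second factor has bounded dimension by Bernstein's uniform admissibility theorem.

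(b) By (a) it suffices to estimate the Euler characteristic $\sum_\tau(-1)^{\dim\tau}\dim S(J_\tau,V_\lambda)_\mm$. Conjugating in $G$, we may replace each $J_\tau$ by a subgroup of $\GL_n(\OO_K)$ containing the first congruence subgroup $J_1$. Put $\overline J_\tau=J_\tau/J_1$. The ${\mathbb F}[\GL_n({\mathbb F}_q)]$-module $Q=S(J_1,{\mathbb F})_\mm$ is projective. In terms of Brauer characters we have
$$\dim S(J_\tau,V_\lambda)_\mm=\frac1{|\overline J_\tau|}\sum_\gamma\chi_Q(\gamma)\chi_\lambda(\gamma),$$
the sum being over the $p$-regular elements of $\overline J_\tau$. For non-central $\gamma$, Weyl's character formula bounds $|\chi_\lambda(\gamma)|$ by $c\dim V_\lambda/\min_ig_{\sigma,i}$, since each of its terms lacks at least one factor of the dimension formula. The central elements contribute $(q-1)k\dim V_\lambda/|\overline J_\tau|$, where $k$ is the dimension of the relevant eigenspace of the centre in $Q$. If $k=0$ then all $S(J_\tau,V_\lambda)_\mm$ vanish. Otherwise the assertion follows from $\sum_\tau(-1)^{\dim\tau}|\overline J_\tau|^{-1}\ne0$, which is the non-vanishing of the Euler--Poincar\'e measure \cite{se}.\hfill$\Box$

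\begin{satz}\label{bezout} There is a constant $c$ such that for all $\lambda$ and all closed irreducible $Z\subset\Fl_{\Qb}$
$$|\{\pi\in{\mathcal P}_\lambda\ |\ \Fil(r_\pi)\in Z\}|\le c\deg_hZ.$$
\end{satz}

{\sc Proof:} We use the patched module of \cite{ceg}, in the version of \cite{bhs}, section 3.2. There are an integer $k$ and rings
$$S_\infty=\OO[[y_1,\ldots,y_\ell]]\longrightarrow R_\infty=\Big(\widehat\bigotimes_{v\in\Sigma}R_v^\square\Big)[[z_1,\ldots,z_k]],$$
where $\ell=k+n^2|\Sigma|+[F^+:{\mathbb Q}]n(n-1)/2$ and the $R_v^\square$ are the local framed deformation rings of $\overline\rho$. There is an $R_\infty$-module $M_\infty$ which is finite projective over $S_\infty[[\prod_{v|p}\GL_n(\OO_{F^+_v})]]$, and whose reduction modulo $(y_1,\ldots,y_\ell)$ is the completed homology localized at $\mm$. None of this depends on $\lambda$.

Let $J$ be an Iwahori subgroup of $\GL_n(\OO_K)$, and let $V_\lambda^0\subset V_\lambda$ be a lattice which is an algebraic representation over $\OO$. Let $M_\infty(\lambda)$ be the module of coinvariants of $M_\infty\otimes(V_\lambda^0)^\vee$ under $J\times\prod_{v|p,v\ne\pp}U_v$. It is finite free over $S_\infty$, and its reduction modulo the $y_i$ is dual to $S(J,V_\lambda^0)_\mm$. The action of $R_\infty$ factors through the semistable quotient of type $h$ at $\pp$, and through a fixed crystalline quotient at each other place above $p$ (\cite{ceg}, Lemma 4.17). We replace the $R_v^\square$ at these other places by the crystalline quotients. Then the factors of $R_\infty$ other than $R_\pp^\square$ have total relative dimension $b=\ell-n^2-\dim\Fl$.

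A fixed open subgroup $J'\subset J$ acts trivially on all $V_\lambda^0/p$. So $M_\infty(\lambda)/(p,y_1,\ldots,y_\ell)$ is a quotient of a sum of copies of the dual of the finite module $S(J',\OO/p)_\mm$. It is therefore killed by a power ${\mathfrak n}^\nu$ of the maximal ideal ${\mathfrak n}$ of $R_\infty$, with $\nu$ independent of $\lambda$. Let ${\mathcal U}$ be the affinoid in the generic fibre of $R_\infty$ defined by
$$|y_i|\le|p|\quad\mbox{for all }i,\qquad|f|\le|p|\quad\mbox{for all }f\in{\mathfrak n}^\nu,$$
and put $y=(y_i/p)_i$. Let ${\mathcal X}$ be the reduced part of the support of $M_\infty(\lambda)$ on which $|y_i|\le|p|$ for all $i$. It is finite over the polydisc and of pure dimension $\ell$. Each $f\in{\mathfrak n}^\nu$ acts on $M_\infty(\lambda)$ by a matrix with entries in $(p,y_1,\ldots,y_\ell)$. Hence ${\mathcal X}$ is a closed subspace of ${\mathcal U}$.

We construct ${\mathcal B}$. The space ${\mathcal U}$ is a Weierstrass domain in the product of a polydisc and of Weierstrass affinoids ${\mathcal U}_v$ in the generic fibres of the local rings. The matrix entries generate a dense subalgebra of $\OO({\mathcal U}_\pp)$. For $v\nmid p$ the ring $R_v^\square$ is a completion of an $\OO$-algebra of finite type and relative dimension $n^2$, by \cite{dhkm}. For the other $v|p$ the affinoid ${\mathcal U}_v$ is smooth (\cite{ki}, Theorem 3.3.8), so it is algebraizable (\cite{el}, Th\'eor\`eme 7). Thus every factor other than ${\mathcal U}_\pp$ has a dense finitely generated subalgebra of at most its own expected dimension. These algebras generate a suitable ${\mathcal B}$.

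Distinct $\pi\in{\mathcal P}_\lambda$ give distinct points of ${\mathcal X}$ with $y=0$. The central character of $\pi$ has given infinity type and level, so the number of possibilities for it is bounded by a class number. It determines the parameter $a$ of $D_{\rm st}(r_\pi)$ up to an $n$-th root of unity. We conclude by applying Theorem \ref{local} to each of these boundedly many $a$.\hfill$\Box$\\

We call $\pi\in{\mathcal P}_\lambda$ \emph{$\sigma$-critical} if the $\sigma$-component of $\Fil(r_\pi)$ is not opposite to the flag $(\ker N^i)_i$.

\begin{kor}\label{divisor} Let $Z$ be the zero locus of a non-zero section of $\bigotimes(\det{\mathcal S}_{\sigma,i}^\vee)^{k_{\sigma,i}}$. Then
$$|\{\pi\in{\mathcal P}_\lambda\ |\ \Fil(r_\pi)\in Z\}|\le c\dim V_\lambda\sum_{\sigma,i}\frac{k_{\sigma,i}}{g_{\sigma,i}}.$$
In particular, at most $c\dim V_\lambda/\min_ig_{\sigma,i}$ elements of ${\mathcal P}_\lambda$ are $\sigma$-critical.
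\end{kor}

{\sc Proof:} The bundle ${\mathcal L}_h\otimes(\det{\mathcal S}_{\sigma,i})^{g_{\sigma,i}}$ is nef. So a divisor of $\det{\mathcal S}_{\sigma,i}^\vee$ has degree at most $\deg_h\Fl/g_{\sigma,i}$. Apply Theorem \ref{bezout} to the components of $Z$ and use (\ref{weyl}). For the last assertion, the condition ${\mathcal S}_{\sigma,i}\cap\ker N^{n-i}\ne0$ is the vanishing of a section of $\det{\mathcal S}_{\sigma,i}^\vee$.\hfill$\Box$\\

{\it Remark:} Let $K=\Qp$. A non-critical flag is described by a unipotent matrix, whose entries are the Fontaine--Mazur ${\mathcal L}$-invariants. They are ratios of Pl\"ucker coordinates. By Corollary \ref{divisor} and Lemma \ref{count}(b), a non-zero polynomial of degree $k$ in these invariants vanishes for a proportion at most $ck/\min_ig_i$ of ${\mathcal P}_\lambda$. The polynomial is allowed to depend on $\lambda$.

\section{The Hodge type decomposition}\label{sec5}

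Let $M$ be an irreducible rational representation of $G$. Then $M\otimes_KE=V_\lambda$ for a weight $\lambda$ supported at the inclusion $\sigma_0:K\to E$, and $g(M)=\min_ig_{\sigma_0,i}$. We extend scalars from $K$ to a large $E$ without change of notation. Since $X$ is a Stein space, the sum $H_M$ of the groups $H^d$ attached to the $\Gamma_k$ is the hypercohomology
$$H_M=H^d(M\otimes\Omega^\bullet(X)).$$
The subspace $F_H^{i+1}$ is the image of the cohomology of the subcomplex of forms of degree greater than $i$. The subspace $F_\Gamma^{d-i}$ is the image of the cohomology of the canonical truncation in degrees at most $i$. Both are ${\mathbb T}$-stable.

The groups $H^s_{dR}(X)$ are dual to irreducible subquotients of ${\rm Ind}_B^G1$, by \cite{ss}. The covering spectral sequence degenerates at $E_2$, by \cite{schn}. So Lemma \ref{count}(a) gives
\begin{gather}H_{M,\mm}=\bigoplus_{\pi\in{\mathcal P}_\lambda}H_{M,\pi},\qquad1\le\dim H_{M,\pi}\le c,\label{parts}\end{gather}
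where the index $\pi$ denotes localization at the corresponding maximal ideal of ${\mathbb T}[1/p]$.

\begin{pro}\label{noncrit} If $\pi\in{\mathcal P}_\lambda$ is not $\sigma_0$-critical, then (\ref{split}) holds on $H_{M,\pi}$ for all $i$.
\end{pro}

{\sc Proof:} (i) Decompose $M\otimes\Omega^\bullet(X)$ under the centre of the enveloping algebra. The summand $D^\bullet$ with the infinitesimal character of $M$ is Schneider's complex of holomorphic discrete series, and the other summands are exact (compare \cite{ks}). Both filtrations may therefore be computed from $D^\bullet$. Let $B^j\subset Z^j\subset D^j$ be the coboundaries and cocycles. It suffices to show
\begin{gather}H^*(B^j)_\pi=0\qquad\mbox{for all }j.\label{vanish}\end{gather}
Indeed, (\ref{vanish}) implies that $Z^j\to D^j$ and $Z^j\to Z^j/B^j$ induce isomorphisms on $H^*(.)_\pi$. The inclusion $Z^\bullet\to D^\bullet$ then gives $H_{M,\pi}=\bigoplus_jH^{d-j}(Z^j)_\pi$. In this decomposition $F_H^{i+1}$ is the sum over $j>i$, and $F_\Gamma^{d-i}$ is the sum over $j\le i$.

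(ii) Let ${\mathfrak C}$ be the class of irreducible Orlik--Strauch representations ${\mathcal F}_P^G(L,\Theta)$ (see \cite{os}) such that $L$ is an \emph{infinite dimensional} simple highest weight module with the infinitesimal character of $M$, and $\Theta$ is a subquotient of an unramified principal series of the Levi group. By \cite{or} and \cite{bq} (see section 1.2 of the latter), each $B^j$ is the continuous dual of a representation of finite length with constituents in ${\mathfrak C}$.

Suppose that (\ref{vanish}) fails. Let $s\le d$ be maximal such that $H^s(C')_\pi\ne0$ for some $C\in{\mathfrak C}$. Write $L$ as a quotient of a Verma module and embed $\Theta$ into a principal series. This embeds $C$ into a locally analytic principal series ${\mathcal I}$. The Verma module has non-dominant highest weight, so it has no finite dimensional constituent. Hence all constituents of ${\mathcal I}$ lie in ${\mathfrak C}$. By the maximality of $s$ the map $H^s({\mathcal I}')_\pi\to H^s(C')_\pi$ is surjective, and $H^s({\mathcal I}')_\pi\ne0$.

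By \cite{ks}, sections 2 and 3, the representation ${\mathcal I}$ has a Koszul resolution by compact inductions of a Banach space. It shows that $H^*({\mathcal I}')$ is dual to the Koszul homology of commuting operators $U_1-1,\ldots,U_d-1$ on a Banach space, where $U_1\cdots U_d$ is compact. The identification is functorial, hence ${\mathbb T}$-equivariant. By Riesz theory the Banach space may be replaced by a finite dimensional direct summand. The Koszul homology of a finite dimensional module vanishes as soon as it vanishes in degree $0$. Thus $H^0({\mathcal I}')_\pi$ is finite dimensional and non-zero.

(iii) Let $\Pi$ be the Banach space of continuous functions on ${\mathbb G}(F^+)\backslash{\mathbb G}({\mathbb A}_f)/U^\pp$. Then $H^0({\mathcal I}')={\rm Hom}_{G^0}({\mathcal I},\Pi)$. After twisting ${\mathcal I}$ by a character of $G/G^0$, we obtain a non-zero $G$-equivariant map from ${\mathcal I}$ to the eigenspace $\Pi[\pi]$. So some member of ${\mathfrak C}$ embeds into $\Pi[\pi]$. By Breuil's adjunction formula (\cite{br}, Th\'eor\`eme 4.3), the Jacquet module of the locally analytic vectors in $\Pi[\pi]$ contains a locally algebraic character which is not dominant at $\sigma_0$. At the other places above $p$ our vectors are spherical, so they have non-zero Jacquet modules too. We get a point of the eigenvariety, and hence, by \cite{bhs}, section 3, a point $(r_\pi,\chi_0,\ldots,\chi_d)$ of the trianguline variety.

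Let $j_k$ be the jump at $\sigma_0$ of the Hodge filtration of the rank one $(\varphi,\Gamma)$-module ${\mathcal R}(\chi_k)$. The $j_k$ are a permutation of the $h_{\sigma_0,k}$. Dominance at $\sigma_0$ would mean $j_0<\ldots<j_d$, so these inequalities do not all hold.

(iv) We show that they do hold. This is the familiar absence of companion points at a non-critical point; compare \cite{he}. By \cite{kpx}, Theorem 6.3.13, the module $D^\dagger_{\rm rig}(r_\pi)$ has a triangulation whose parameters differ from the $\chi_k$ by algebraic characters. Its only triangulation is the one given by the flag $(\ker N^i)_i$, by \cite{be2}. Write $D_{\rm st}(r_\pi)=D_a$. Then ${\mathcal R}(\chi_0\cdots\chi_{i-1})$ is crystalline, with linearized Frobenius $a^iq^{i(i-1)/2}$. There is a non-zero map
$${\mathcal R}(\chi_0\cdots\chi_{i-1})\longrightarrow\textstyle\bigwedge^iD^\dagger_{\rm rig}(r_\pi).$$
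Indeed, such a map exists on a dense subset of the trianguline variety, and its existence is a closed condition by the finiteness and duality theorems of \cite{kpx}. In $\bigwedge^iD_a$ the eigenvalue $a^iq^{i(i-1)/2}$ occurs only on $e_0\wedge\ldots\wedge e_{i-1}$. So at $\sigma_0$ this vector lies in $\Fil^{j_0+\ldots+j_{i-1}}$. As $\pi$ is not $\sigma_0$-critical, $j_0+\ldots+j_{i-1}$ is at most the sum of the $i$ smallest jumps. This holds for all $i$, so $j_0<\ldots<j_d$. The contradiction proves (\ref{vanish}).\hfill$\Box$

\begin{satz}\label{main} Let $\mm$ be adequate. There is a constant $c$ such that for every irreducible rational representation $M$ we have a decomposition $H_{M,\mm}=H'\oplus H''$, compatible with ${\mathbb T}$, $F_H^\bullet$ and $F_\Gamma^\bullet$, for which
$$H'=F_H^{i+1}H'\oplus F_\Gamma^{d-i}H'\quad(0\le i\le d-1),\qquad\dim H''\le\frac{c}{g(M)}\dim H_{M,\mm}.$$
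Moreover $\dim H''\le c\dim M/g(M)$.
\end{satz}

{\sc Proof:} Let $H''$ be the sum of the $H_{M,\pi}$ over the $\sigma_0$-critical $\pi$, and let $H'$ be the sum of the others. Proposition \ref{noncrit} applies to $H'$. Corollary \ref{divisor} and (\ref{parts}) give $\dim H''\le c\dim M/g(M)$. If $g(M)$ is large and $H_{M,\mm}\ne0$, then $\dim M\le c\dim H_{M,\mm}$ by Lemma \ref{count}(b) and (\ref{parts}). If $g(M)$ is bounded, the relative estimate is trivial after increasing $c$.\hfill$\Box$

\begin{kor}\label{whole} Let $p\ge2d+4$ and let $\Gamma$ be one of the $\Gamma_k$. There are a non-zero representation $I$ of $\Gamma$ over $E$ with finite image and a constant $c$ with the following property. For every irreducible rational $M$, the cohomology $H^d$ of $X_\Gamma$ with coefficients in $I\otimes M$ has a direct summand, compatible with both filtrations and of codimension at most $c\dim H^d/g(M)$, on which (\ref{split}) holds.
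\end{kor}

{\sc Proof:} Choose a prime $l\equiv1$ modulo $n$ which is unramified in $F(\zeta_p)$. By Chebotarev's theorem there is a place $v\notin\Sigma$ which splits completely in $F(\zeta_p)$ and whose norm has order $n$ modulo $l$. Let $k_v$ be its residue field. Let $I$ be the cuspidal representation of $\GL_n(k_v)$ attached to a character of order $l$ of the multiplicative group of the extension of degree $n$ of $k_v$. The $\Gamma_k$ act on $I$ through $U_v$.

Let $\widetilde H_M$ be defined like $H_M$, with the principal congruence subgroup in place of $U_v$. The sum over $k$ of the groups $H^d$ with coefficients in $I\otimes M$ is $(I\otimes\widetilde H_M)^{\GL_n(k_v)}$. By (\ref{spec}), every $\pi$ contributing to it is supercuspidal of depth zero at $v$, of the type given by the dual of $I$. Inertia at $v$ then acts on $\overline\rho$ through $n$ distinct characters of order $l$, which Frobenius permutes transitively. So $\overline\rho$ is absolutely irreducible on $\GG_{F(\zeta_p)}$. Hence all the maximal ideals which contribute are adequate, and they lie in a finite set independent of $M$. Theorem \ref{main} gives a decomposition $H'\oplus H''$ of the sum over $k$, with $\dim H''\le c\dim M/g(M)$.

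A vector space with two filtrations is a direct sum of lines, and the number of lines with each pair of jumps is an invariant. Condition (\ref{split}) says that the two jumps of every line add up to $d$. Thus at most $\dim H''$ lines violate this condition in the whole sum, and the same is true in the summand belonging to $\Gamma$. Finally, $H^*(\Gamma,I\otimes M)$ is concentrated in degree $d$ by Lemma \ref{count}(a). So $\dim H^d\ge|\chi(\Gamma)|\dim M$, and the Euler characteristic $\chi(\Gamma)$ is non-zero.\hfill$\Box$\\

{\it Remarks:} (1) By \cite{ks} the filtration $F_H^\bullet$ is also the reduced Hodge filtration. Theorem \ref{main} and Corollary \ref{whole} therefore apply to both forms of the splitting conjecture discussed in \cite{gk2}.\\
(2) Weak admissibility alone does not give Theorem \ref{main}. Let $K=\Qp$, and let $\overline h$ be the mean of the $h_i$. A generic flag which is critical at $\ker N$ is weakly admissible if $h_{d-1}\le\overline h-d/2$. A generic flag which is critical at $\ker N^d$ is weakly admissible if $h_1\ge\overline h+d/2$. For $d\ge3$ and $g(M)\ge d$ at least one of these inequalities holds. Whether such a flag ever comes from an automorphic form is the question left open here.

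\begin{thebibliography}{99}

\bibitem{ads} G. Alon, E. de Shalit, Cohomology of discrete groups in harmonic cochains on buildings, Israel J. Math. 135 (2003).

\bibitem{be1} L. Berger, Repr\'esentations $p$-adiques et \'equations diff\'erentielles, Invent. Math. 148 (2002).

\bibitem{be2} L. Berger, \'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es, Ast\'erisque 319 (2008).

\bibitem{bc} L. Berger, P. Colmez, Familles de repr\'esentations de de Rham et monodromie $p$-adique, Ast\'erisque 319 (2008).

\bibitem{br} C. Breuil, Vers le socle localement analytique pour $\GL_n$ II, Math. Ann. 361 (2015).

\bibitem{bhs} C. Breuil, E. Hellmann, B. Schraen, Une interpr\'etation modulaire de la vari\'et\'e trianguline, Math. Ann. 367 (2017).

\bibitem{bq} C. Breuil, Z. Qian, Splitting and making explicit the de Rham complex of the Drinfeld space, arXiv:2407.06651.

\bibitem{cs} F. Calegari, N. Talebizadeh Sardari, Vanishing Fourier coefficients of Hecke eigenforms, Math. Ann. 381 (2021).

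\bibitem{car} A. Caraiani, Monodromy and local-global compatibility for $l=p$, Algebra Number Theory 8 (2014).

\bibitem{ceg} A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Pa\v{s}k\=unas, S. W. Shin, Patching and the $p$-adic local Langlands correspondence, Cambridge J. Math. 4 (2016).

\bibitem{che} G. Chenevier, On the infinite fern of Galois representations of unitary type, Ann. Sci. \'Ec. Norm. Sup. 44 (2011).

\bibitem{co} P. Colmez, Espaces vectoriels de dimension finie et repr\'esentations de de Rham, Ast\'erisque 319 (2008).

\bibitem{dhkm} J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, Moduli of Langlands parameters, J. Eur. Math. Soc. 27 (2025).

\bibitem{ds} E. de Shalit, Eichler cohomology and periods of modular forms on $p$-adic Schottky groups, J. Reine Angew. Math. 400 (1989).

\bibitem{el} R. Elkik, Solutions d'\'equations \`a coefficients dans un anneau hens\'elien, Ann. Sci. \'Ec. Norm. Sup. 6 (1973).

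\bibitem{gk1} E. Grosse-Kl\"onne, Frobenius and monodromy operators in rigid analysis, and Drinfel'd's symmetric space, J. Algebraic Geom. 14 (2005).

\bibitem{gk2} E. Grosse-Kl\"onne, Sheaves of bounded $p$-adic logarithmic differential forms, Ann. Sci. \'Ec. Norm. Sup. 40 (2007).

\bibitem{he} Y. He, Companion points and locally analytic socle conjecture for Steinberg case, arXiv:2401.13242.

\bibitem{is} A. Iovita, M. Spiess, Logarithmic differential forms on $p$-adic symmetric spaces, Duke Math. J. 110 (2001).

\bibitem{kpx} K. Kedlaya, J. Pottharst, L. Xiao, Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules, J. Amer. Math. Soc. 27 (2014).

\bibitem{ki} M. Kisin, Potentially semi-stable deformation rings, J. Amer. Math. Soc. 21 (2008).

\bibitem{ks} J. Kohlhaase, B. Schraen, Homological vanishing theorems for locally analytic representations, Math. Ann. 353 (2012).

\bibitem{lab} J.-P. Labesse, Changement de base CM et s\'eries discr\`etes, in: On the stabilization of the trace formula, International Press (2011).

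\bibitem{lan} S. Langton, Valuative criteria for families of vector bundles on algebraic varieties, Ann. of Math. 101 (1975).

\bibitem{le} C. Lecouvey, Pl\"unnecke and Kneser type theorems for dimension estimates, Combinatorica 34 (2014).

\bibitem{or} S. Orlik, Equivariant vector bundles on Drinfeld's upper half space, Invent. Math. 172 (2008).

\bibitem{os} S. Orlik, M. Strauch, On Jordan--H\"older series of some locally analytic representations, J. Amer. Math. Soc. 28 (2015).

\bibitem{pe} G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, Combinatorica 32 (2012).

\bibitem{schn} P. Schneider, The cohomology of local systems on $p$-adically uniformized varieties, Math. Ann. 293 (1992).

\bibitem{ss} P. Schneider, U. Stuhler, The cohomology of $p$-adic symmetric spaces, Invent. Math. 105 (1991).

\bibitem{se} J.-P. Serre, Cohomologie des groupes discrets, Ann. of Math. Studies 70 (1971).

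\bibitem{th} J. Thorne, On the automorphy of $l$-adic Galois representations with small residual image (with an appendix by R. Guralnick, F. Herzig, R. Taylor and J. Thorne), J. Inst. Math. Jussieu 11 (2012).

\end{thebibliography}

\end{document}
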